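\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Af}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\LV}[1]{{}^{#1}V}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lct}{lct}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
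\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{The summation formula for mixed Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplier ideals are the lowest Hodge pieces of Kashiwara--Malgrange
filtrations. We extend Takagi's summation formula, and its cellular
resolution due to Jow and Miller, to every Hodge level of every mixed
Hodge module. Given a holonomic $\DD$-module on $X\times\Af^r$ and a
polytope $P\subseteq\RR^r$, we resolve the intersection of the weighted
Kashiwara--Malgrange filtrations prescribed by $P$. The resolution is
supported on a subdivision of $P$, and its terms are sums of steps of the
multivariate $V$-filtration. For mixed Hodge modules it is strict for the
Hodge filtration, whence
\[
 F_p\LV{L}^\gamma\MM=\sum_{L(\alpha)=\gamma}F_pV^\alpha\MM .
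\]
Applications include a Howald formula at all Hodge levels and a bound,
independent of the number of equations, on the generating level of the
Hodge-filtered $V$-filtration of a subscheme.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f_1,\dots,f_r$ be nonzero regular functions on a smooth complex
variety $X$, generating an ideal $\fa$. The summation formula expresses
the multiplier ideals of $\fa$ through those of divisors:
\begin{equation}\label{e:takagi}
 \JJ(\fa^\gamma)=\sum_{\alpha\geq0,\ \alpha_1+\dots+\alpha_r=\gamma}
 \JJ(f_1^{\alpha_1}\cdots f_r^{\alpha_r}).
\end{equation}
It began as an inclusion of Musta\c t\u a \cite{Mus}, which Takagi
\cite{Tak} sharpened to an equality. Jow and Miller \cite{JM} then showed
that \eqref{e:takagi} is the last map of a resolution supported on a
triangulated simplex.

Multiplier ideals are now understood to be the first layer of a larger
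structure. The direct image
$\BB_f=\OO_X[\partial_1,\dots,\partial_r]\delta$ of $\OO_X$ under the
graph of $f$ has a Hodge filtration $F$, by order in the $\partial_i$, and
a Kashiwara--Malgrange filtration $V$ along $X\times\{0\}$. Budur,
Musta\c t\u a and Saito \cite{BMS} proved that
$F_0V^{>\gamma}\BB_f=\JJ(\fa^\gamma)\delta$. The higher layers
$F_pV^\gamma=F_p\cap V^\gamma$ determine Hodge ideals \cite{MP2}, minimal
exponents of complete intersections \cite{CDMO}, and, for general
coefficients, restrictions of Hodge modules \cite{CD,CDO}. We show that
the summation formula and its resolution hold in all of these layers,
with arbitrary coefficients.

Let $\MM$ be a holonomic $\DD$-module on $X\times\Af^r$, where $\Af^r$ has
coordinates $t_1,\dots,t_r$. A \emph{slope} is a nonzero vector
$L\in\QQ^r_{\geq0}$, regarded as a linear form on $\RR^r$. Giving $t_i$
the weight $L_i$ defines a Kashiwara--Malgrange filtration
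$\LV{L}^\bullet\MM$. For a point $\alpha\in\RR^r$ and a nonempty polytope
$P\subseteq\RR^r$, put
\[
 V^\alpha\MM=\bigcap_L\LV{L}^{L(\alpha)}\MM
 \qquad\text{and}\qquad
 V^P\MM=\bigcap_L\LV{L}^{\min_PL}\MM .
\]
The first is the multivariate $V$-filtration of Sabbah \cite{Sab} and
Davis--Yang \cite{DY}. It is constant on the cells of a locally finite
arrangement of hyperplanes, called walls. For $\MM=\BB_f$ and $\alpha$
with positive coordinates, its lowest Hodge piece is the multiplier ideal
of $\sum(\alpha_i-\epsilon)\operatorname{div}(f_i)$, by \cite{DY}.

\begin{theorem}\label{t:main}
Let $\MM$ be holonomic and let $P\subseteq\RR^r$ be any nonempty polytope.
Let $\PP$ be a polyhedral subdivision of $P$ refining the one cut out by
the walls. Write $\PP_i$ for its set of $i$-dimensional cells and
$\alpha(Q)$ for the barycenter of a cell $Q$. Then the complex
\[
 0\to\bigoplus_{Q\in\PP_{\dim P}}V^{\alpha(Q)}\MM\to\cdots\to
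 \bigoplus_{Q\in\PP_0}V^{\alpha(Q)}\MM\to V^P\MM\to0,
\]
whose maps are inclusions times the incidence signs of $\PP$, is exact. If
$\MM$ underlies a mixed Hodge module, then the complex stays exact when
every term is intersected with $F_p$.
\end{theorem}

In particular, a section that passes every one-parameter test imposed by
$P$ is a sum of sections attached to single points of $P$, and the
summands can be taken without raising the Hodge level. For $\MM=\BB_f$,
$p=0$, and $P$ a small positive translate of the simplex in
\eqref{e:takagi}, the complex is a resolution of the kind found in
\cite{JM}. Exhausting a half-space by polytopes gives the following.

\begin{corollary}\label{c:sum}
For every mixed Hodge module $\MM$, slope $L$, and $\gamma\in\RR$,
\[
 F_p\LV{L}^\gamma\MM=\sum_{L(\alpha)=\gamma}F_pV^\alpha\MM
 \qquad\text{for all }p.
\]
\end{corollary}

Without $F_p$, this formula is due to Sabbah \cite{Sab} for $\BB_f$ and to
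Davis and Yang \cite{DY} in general. What is new here is the control of
the Hodge level, which is what makes the formula an extension of
\eqref{e:takagi}, together with the statement for polytopes and the
resolution.

Corollary~\ref{c:sum} involves points with negative coordinates. These
can be traded for derivatives, so that only effective divisors occur.

\begin{theorem}\label{t:pos}
Suppose that the mixed Hodge module $\MM$ has no nonzero quotient
supported on $t_1\cdots t_r=0$, as is the case for $\BB_f$. Then
\[
 F_p\LV{L}^{>\gamma}\MM=\sum_{b\in\NN^r}\
 \sum_{\substack{\alpha\in\RR^r_{>0}\\ L(\alpha)>\gamma+L(b)}}
 \partial^b\,F_{p-|b|}V^\alpha\MM .
\]
\end{theorem}

For $\MM=\BB_f$, $L=(1,\dots,1)$ and $p=0$, this is \eqref{e:takagi}. Jow
and Miller deduced Howald's theorem \cite{How} from \eqref{e:takagi}. In
the same way we obtain all of its higher analogues. Here $\DD$ denotes
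the differential operators on $X\times\Af^r$.

\begin{corollary}\label{c:howald}
Let $f_1,\dots,f_r$ be monomials on $X=\Af^n$. Then
\[
 F_pV^\gamma\BB_f=\sum_{j\in\ZZ}(F_p\DD\cap V^j\DD)\cdot I_{\gamma-j}\,\delta .
\]
Here $I_c=\OO_X$ for $c\leq0$, and for $c>0$ the ideal $I_c$ is spanned by
the monomials $x^a$ such that $a+(1,\dots,1)$ lies in $c$ times the Newton
polyhedron of $\fa$.
\end{corollary}

The proof in \cite{JM} pushes a monomial resolution forward from a log
resolution. We also use a monomial resolution, but its variables
correspond to walls. The main input is the theorem of Davis and Yang
that, for graph embeddings and nonnegative $\alpha$, both $V^\alpha$ and
$\gr^FV^\alpha$ are flat over a polynomial ring $\CC[s_1,\dots,s_r]$. At a
prime of this ring where the relevant walls have rank $k$, the cellular
complex shrinks to length less than $k$, while its terms have depth at
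least $k$. This forces exactness (Section~\ref{s:cell}). To reach
arbitrary modules and polytopes, where the flatness theorem does not
apply, we write each $t_i$ as a sum of many new variables. This exhibits
$V^P\MM$ as a retract of a module attached to a polytope in a positive
orthant (Section~\ref{s:main}). Theorem~\ref{t:pos} and the applications
are proved in Section~\ref{s:apps}.

\section{Preliminaries on $V$-filtrations}\label{s:prelim}

We use algebraic left $\DD$-modules and Saito's algebraic mixed Hodge
modules. Our statements are local on $X$, so we take $X$ affine and
identify sheaves with their global sections. Write $e_i$ for the standard
basis vectors, $\one=(1,\dots,1)$, $\partial_i=\partial_{t_i}$, and
$s_i=-\partial_it_i$. Vectors are compared coordinatewise. Hodge
filtrations are indexed so that graph embeddings and smooth pullbacks
introduce no shift. When $\CC[s]=\CC[s_1,\dots,s_r]$ acts on $\gr^F$, it
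does so by symbols, with $s_i$ of degree one.

For a slope $L$, filter $\DD$ decreasingly by giving $t_i$ and
$\partial_i$ the weights $L_i$ and $-L_i$. Then $\LV{L}^\bullet\MM$ is the
unique good, discrete, left-continuous filtration whose graded piece of
index $\gamma$ is killed by a polynomial in $L(s)$ with all roots of real
part $-\gamma$; see \cite{Sab}. The proof of uniqueness also gives
\emph{minimality}: $\LV{L}^\bullet\MM$ is contained in every exhaustive,
discrete, left-continuous filtration that is compatible with
$\LV{L}^\bullet\DD$ and satisfies this eigenvalue condition.

\begin{defn}\label{d:chamber}
A \emph{wall} is a hyperplane $\{L=\gamma\}\subseteq\RR^r$ with $L$ a
slope. Given a locally finite set of walls, let $S(\alpha)$ be the set of
those with $L(\alpha)>\gamma$. A \emph{chamber filtration} of a vector
space $N$ is a decreasing family of subspaces $N^\alpha$, for
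$\alpha\in\RR^r$, such that $N^\alpha$ depends only on $S(\alpha)$. For
$K\subseteq\RR^r$ we write
\[
 N(K)=\sum_{\alpha\in K}N^\alpha .
\]
A chamber filtration by $\CC[s]$-modules \emph{has wall polynomials} if,
whenever $S(\beta)$ is obtained from $S(\alpha)$ by adding one wall
$\{L=\gamma\}$, we are given a nonzero polynomial $b$ with
$b(L(s))N^\alpha\subseteq N^\beta$. The wall polynomials are
\emph{centered} if the roots of each such $b$ have real part $-\gamma$.
\end{defn}

Here are the results that we take from \cite{DY}.

\begin{thm}[Davis--Yang]\label{t:DY}
\mbox{}
\begin{enumerate}[\rm(a)]
\item For holonomic $\MM$, the family $V^\alpha\MM$ is an exhaustive
chamber filtration with centered wall polynomials, for a set of walls
stable under $\ZZ^r$. Each $\ZZ^r$-indexed filtration
$V^{\alpha+\bullet}\MM$ is good, each functor $V^\alpha$ is exact, and
\[
 \LV{L}^\gamma\MM=\sum_{L(\alpha)\geq\gamma}V^\alpha\MM .
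\]
\item Let $\cN$ be a holonomic $\DD_X$-module on which $f_1,\dots,f_r$ act
bijectively, let $\iota$ be the graph of $f$, and let $\alpha\geq0$. Then
$V^\alpha\iota_+\cN$ is flat over $\CC[s]$. If $\cN$ underlies a mixed
Hodge module, so that $F$ is defined, then $\gr^FV^\alpha\iota_+\cN$ is
also flat.
\item In \textup{(b)}, let $\iota'$ be the graph of $g=\prod f_i^{d_i}$
with $d\in\ZZ^r_{>0}$, and let $c\geq0$. The substitution
$s_i\mapsto d_is'$, $f^s\mapsto g^{s'}$ induces an isomorphism
$V^{cd}\iota_+\cN\otimes_{\CC[s]}\CC[s']\cong V^c\iota'_+\cN$, and in the
Hodge case an isomorphism on $\gr^F$.
\end{enumerate}
\end{thm}

These results are stated in \cite{DY} for complex manifolds. They pass to
our setting by GAGA on a compactification and faithful flatness of
analytification.

We also use three properties of a mixed Hodge module when $r=1$; see
\cite[\S3.2]{Sai1} and \cite[\S2]{Sai2}.
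\begin{enumerate}[(S1)]
\item For $\gamma>0$, a section of $V^\gamma\MM$ lies in $F_p$ if and only
if it does so where $t\neq0$. The maps $V^\gamma\MM\to V^\gamma(\MM[t^{-1}])$
and $t\colon V^\gamma\MM\to V^{\gamma+1}\MM$ are filtered isomorphisms.
They are bijective for every holonomic $\MM$.
\item The map $\partial\colon F_p\gr_V^{\gamma+1}\MM\to
F_{p+1}\gr_V^\gamma\MM$ is bijective for $\gamma<0$. It is also bijective
for $\gamma=0$ if $\MM$ is a $!$-extension from $t\neq0$.
\item The functors $F_pV^\gamma$ are exact.
\end{enumerate}

The localization principle in the next lemma is used throughout
\cite{DY}. Given wall polynomials and a prime $\fp\subseteq\CC[s]$, call a
wall \emph{relevant} if one of its polynomials $b(L(s))$ lies in $\fp$.
Let $S_\fp(\alpha)$ be the set of relevant walls in $S(\alpha)$.

\begin{lemma}\label{l:local}
In a chamber filtration, $S(\alpha)\subseteq S(\beta)$ implies
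$N^\beta\subseteq N^\alpha$. If there are wall polynomials, then
$S_\fp(\alpha)\subseteq S_\fp(\beta)$ implies
$N^\beta_\fp\subseteq N^\alpha_\fp$.
\end{lemma}

\begin{proof}
Subtracting small general positive vectors from $\alpha$ and $\beta$
changes neither $S(\alpha)$ nor $S(\beta)$. So we may assume that the
segment from $\alpha$ to $\beta$ crosses one wall at a time. At a crossing
point $\mu$, the two adjacent chambers contain $\mu\pm\epsilon\one$. Hence
the subspace can only shrink when a wall is crossed upward. Every wall, or
in the second case every relevant wall, is crossed upward if at all.
Crossing an irrelevant wall does not change the localization.
\end{proof}

The \emph{center} of a maximal ideal $\fm=\langle s_i-c_i\rangle$ is the
point $\lambda=-\operatorname{Re}c$. If the wall polynomials are centered,
then all walls relevant for $\fm$ pass through $\lambda$. Therefore
$N^\alpha_\fm$ is constant along each open ray from $\lambda$.

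\begin{lemma}\label{l:t}
If $\alpha_i>0$, then $t_i\colon V^\alpha\MM\to V^{\alpha+e_i}\MM$ is
bijective. In the Hodge case it is a filtered isomorphism.
\end{lemma}

\begin{proof}
Since $V^\alpha\subseteq\LV{e_i}^{\alpha_i}$, property (S1) reduces us to
surjectivity. The cokernel is killed by $t_i\partial_i=-(s_i+1)$. So it
suffices to localize it at a maximal ideal whose center is $\lambda+e_i$
with $\lambda_i=0$. As $s_it_i=t_i(s_i-1)$, the source is then localized
at a maximal ideal with center $\lambda$. Neither source nor target
changes when $\alpha$ is replaced by $\lambda+T(\alpha-\lambda)$ with
$T>0$, so we may make $\alpha_i$ as large as we like. There are finitely
many chambers modulo $\ZZ^r$, so goodness provides a constant $C$ such
that $t_iV^\alpha=V^{\alpha+e_i}$ whenever $\alpha_i\geq C$.
\end{proof}

We shall add variables in two ways. First, let $\iota$ be the graph of
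the functions $t_1,\dots,t_r$ themselves, with new coordinates
$\tau_1,\dots,\tau_r$, and take $V$-filtrations along $\tau$. In the
coordinates $(\tau,t-\tau)$, the module $\iota_+\MM$ is the external
product of $\MM$ and a delta module. By uniqueness, and by the definition
of $F$,
\begin{equation}\label{e:graph}
 \LV{L}^\gamma\iota_+\MM=\bigoplus_{b\in\NN^r}
 \partial_t^b\bigl(\LV{L}^\gamma\MM\cdot\delta\bigr),\qquad
 F_p\iota_+\MM=\bigoplus_{b\in\NN^r}
 \partial_t^b\bigl(F_{p-|b|}\MM\cdot\delta\bigr).
\end{equation}

Second, fix $n\geq1$ and let $\MM'$ be the pullback of $\MM$ to
$X\times\Af^{r(n+1)}$ under
\[
 t_i=w_{i0}+w_{i1}+\dots+w_{in}.
\]
In the Hodge case, $F_p\MM'$ is the pullback of $F_p\MM$. Take
$V$-filtrations of $\MM'$ along the coordinates $w_{ij}$.

\begin{lemma}\label{l:pull}
Let $K=(K_{ij})$ be a slope. Choose $j(i)$ so that
$L_i:=K_{i,j(i)}=\min_jK_{ij}$. Write $\MM'=\MM[w']$, where $w'$ consists
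of the $w_{ij}$ with $j\neq j(i)$, and let $K'$ be the vector of their
weights. Then
\[
 \LV{K}^\gamma\MM'=\bigoplus_a\LV{L}^{\gamma-K'(a+\one)}\MM\cdot w'^{\,a}.
\]
If $L=0$, then $\LV{L}^c\MM$ means $\MM$ for $c\leq0$ and zero for $c>0$.
\end{lemma}

\begin{proof}
Replacing the coordinate $w_{i,j(i)}$ by $t_i$, with weight $L_i$,
preserves the weight filtrations on functions and on differential
operators. It changes $K(s)$ by an operator of positive weight. In the new
coordinates the displayed filtration is good. It satisfies the eigenvalue
condition because $-\partial_ww\cdot w^a=-(a+1)w^a$.
\end{proof}

\section{A cellular flat resolution}\label{s:cell}

Fix a chamber filtration $N^\bullet$. For a polytope $P$ and a subdivision
$\PP$ as in Theorem~\ref{t:main}, let $C_\bullet$ be the cellular complex
with
\[
 C_i=\bigoplus_{Q\in\PP_i}N^{\alpha(Q)}.
\]
This makes sense because $S(\alpha(Q'))\subseteq S(\alpha(Q))$ when $Q'$
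is a face of $Q$. Call $P$ \emph{acyclic} if $C_\bullet$ is a resolution
of $N(P)$.

\begin{lemma}\label{l:short}
Let $\HH$ be a finite set of walls, and put
$T(\alpha)=S(\alpha)\cap\HH$. Assume that $T(\alpha)\subseteq T(\beta)$
implies $N^\beta\subseteq N^\alpha$ for $\alpha,\beta\in P$. Then
$C_\bullet$ is the direct sum of a split exact complex and a complex
$G_\bullet$ whose terms are finite sums of spaces $N^\alpha$ with
$\alpha\in P$. Moreover:
\begin{enumerate}[\rm(a)]
\item The augmented complex $G_\bullet\to N$ does not depend on $\PP$, up
to isomorphism.
\item If the sets $T(\alpha)$ for $\alpha\in P$ form a chain, then $P$ is
acyclic.
\item If the slopes of the walls in $\HH$ span a space of dimension
$k\geq1$, then $G_i=0$ for $i\geq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the ring $\CC[y_H:H\in\HH]$, consider the squarefree monomial ideal
\[
 I=\langle y^{T(\alpha)}:\alpha\in P\rangle .
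\]
It is a variant of the oriented matroid ideals of \cite{NPS}. Label each
cell $Q$ by $y^{T(\alpha(Q))}$, which is the least common multiple of the
labels of its vertices. The cells with label dividing $y^T$ fill out the
convex set
\[
 \{\alpha\in P: L(\alpha)\leq\gamma
 \text{ for every wall }\{L=\gamma\}\text{ in }\HH\smallsetminus T\}.
\]
So $\PP$ supports a free resolution of $I$, by
\cite[Proposition~1.2]{BS}. That resolution is the direct sum of the
minimal one and a split exact complex.

A degree-preserving map between free modules generated in degrees
$T(\alpha)$ is a matrix of scalars. Its entry from degree $T(\beta)$ to
degree $T(\alpha)$ vanishes unless $T(\alpha)\subseteq T(\beta)$. Thus
replacing each generator of degree $T(\alpha)$ by a copy of $N^\alpha$ is
an additive functor, and it turns maps to the ring into maps to $N$. It
sends the cellular resolution to $C_\bullet$. Let $G_\bullet$ be the image
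of the minimal resolution. This gives the decomposition and (a). In (b)
the ideal $I$ is principal.

For (c), let $q\colon\RR^r\to\RR^k$ be given by a basis of the span of the
slopes. The walls in $\HH$ descend to $\RR^k$, and the subdivided polytope
$q(P)$ supports a resolution of the same ideal $I$. By
\cite[Theorem~4.7]{MS}, the $i$th Betti number of $I$ in degree $T$ is,
for $i\geq1$, the dimension of $\widetilde H_{i-1}(A\smallsetminus O)$.
Here $A\subseteq q(P)$ is the convex set of points with label dividing
$y^T$, and $O\subseteq\RR^k$ is the open convex set of points strictly
above all walls in $T$. The set $O$ contains a ray in the direction
$q(\one)$, so it is unbounded. Hence the complement of the compact
polyhedron $A\smallsetminus O$ in the sphere $\RR^k\cup\{\infty\}$ is
nonempty and connected. By Alexander duality,
$\widetilde H_{i-1}(A\smallsetminus O)=0$ for $i\geq k$.
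\end{proof}

By Lemma~\ref{l:local} we can always take $\HH$ to be the set of walls
meeting $P$. So acyclicity does not depend on $\PP$. The next proof is the
depth argument of Peskine and Szpiro \cite{PS}, which does not require
finite generation.

\begin{prop}\label{p:flat}
If $N^\bullet$ has wall polynomials and $N^\alpha$ is flat over $\CC[s]$
for all $\alpha\in P$, then $P$ is acyclic.
\end{prop}

\begin{proof}
Let $H$ be the total homology of $C_\bullet\to N(P)\to0$. Suppose that
$H\neq0$, and localize at a prime $\fp$ that is minimal in its support.
Every element of $H_\fp$ is then killed by a power of $\fp$. By
Lemma~\ref{l:local}, we can apply Lemma~\ref{l:short} to $N^\bullet_\fp$,
taking for $\HH$ the relevant walls that meet $P$. Part (b) shows that
$\HH$ is nonempty.

Choose $k$ walls in $\HH$ with independent slopes $L_1,\dots,L_k$, where
$k$ is as in part (c). Since they are relevant, $\fp$ contains an ideal
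\[
 J=\langle L_1(s)+c_1,\dots,L_k(s)+c_k\rangle
\]
generated by a regular sequence. Flatness gives $H^j_J(G_i)=0$ for all
$j<k$.

Let $i\geq0$ be the largest index at which $G_\bullet\to N_\fp$ has
nonzero homology $Z/B$, with $B\subseteq Z\subseteq G_i$. Then $B$ has the
resolution
\[
 0\to G_{k-1}\to\dots\to G_{i+1}\to B\to0,
\]
so $H^j_J(B)=0$ for $j<i+2$. In particular $H^1_J(B)=0$. Also
$H^0_J(Z)\subseteq H^0_J(G_i)=0$. Therefore $H^0_J(Z/B)=0$. This is a
contradiction, because $Z/B$ is nonzero and $J$-power torsion.
\end{proof}

\begin{lemma}\label{l:val}
For a chamber filtration, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item Every nonempty polytope is acyclic.
\item $N(P_1\cap P_2)=N(P_1)\cap N(P_2)$ for all nonempty polytopes
$P_1,P_2$ with convex union.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide $P=P_1\cup P_2$ so that $P_1$ and $P_2$ are subcomplexes. There
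is an exact sequence
\[
 0\to C_\bullet(P_1\cap P_2)\to C_\bullet(P_1)\oplus C_\bullet(P_2)
 \to C_\bullet(P)\to0 .
\]
Suppose that $P_1$, $P_2$ and $P_1\cap P_2$ are acyclic. The long exact
sequence then shows that $P$ is acyclic if and only if the equality in
(ii) holds. Thus (i) implies (ii).

Conversely, assume (ii) and fix $P$. Consider the affine functions
$L-\gamma$ of the walls meeting $P$, and the finitely many hyperplanes on
which two of these functions agree. If one of the hyperplanes cuts a
polytope $P'\subseteq P$ into two proper halves, then the halves and their
intersection are cut by fewer of them. By induction we may therefore
assume that none cuts $P'$. The functions $L-\gamma$ are then totally
ordered on $P'$, and Lemma~\ref{l:short}(b) applies.
\end{proof}

\begin{prop}\label{p:half}
Let $N^\bullet$ be an exhaustive chamber filtration with centered wall
polynomials, for which every nonempty polytope is acyclic. Then
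\[
 N(P)=\bigcap_{\text{slopes }L}N\bigl(\{L\geq\min\nolimits_PL\}\bigr).
\]
\end{prop}

\begin{proof}
Let $m$ lie in the right side. Fix a maximal ideal $\fm$ with center
$\lambda$. It suffices to show that $m\in N(P)_\fm$. Since
$S_\fm(\lambda)$ is empty, $N^\lambda_\fm=N_\fm$.

Put $P'=P-\epsilon\one$. For small $\epsilon>0$, every cell of the wall
arrangement that meets $P'$ has closure meeting $P$. Hence $N(P')=N(P)$.
We claim that
\begin{equation}\label{e:open}
 m\in N\bigl(\{L>\min\nolimits_{P'}L\}\bigr)_\fm
 \quad\text{for every nonzero }L\in\RR^r .
\end{equation}
If $L$ has a negative coordinate, then every point of $\RR^r$ lies above a
point of this half-space, and \eqref{e:open} is clear. If $L\geq0$ and
$\min_PL\leq L(\lambda)$, then the half-space contains $\lambda$, and
\eqref{e:open} is again clear.

Suppose then that $L\geq0$ and $\min_PL>L(\lambda)$. The relevant walls and
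the coordinate hyperplanes through $\lambda$ cut $\RR^r$ into pointed
cones with apex $\lambda$. Let $\rho$ run over rational direction vectors
of their rays; these include the $\pm e_i$. For any linear form $L'$ and
any $c>L'(\lambda)$,
\[
 N(\{L'\geq c\})_\fm=\sum_{L'(\rho)>0}N^{\lambda+\rho}_\fm .
\]
Indeed, each ray in the sum enters the half-space. Conversely, if
$L'(\alpha)\geq c$, then the smallest cone containing $\alpha$ has a ray
with $L'(\rho)>0$, and $N^\alpha_\fm\subseteq N^{\lambda+\rho}_\fm$. Now
choose a rational $L'$ near $L$ with the same sign as $L$ on every $\rho$.
It is a slope, and $\min_PL'>L'(\lambda)$. The assumption on $m$ for $L'$
gives $m\in N(\{L\geq\min_PL\})_\fm$, which proves \eqref{e:open}.

For each $L$, only finitely many points $\alpha$ are needed in
\eqref{e:open}, and the same points work for all nearby forms. This
defines an open cover of the unit sphere. Let $\eta$ be a Lebesgue number
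for it. By compactness there are vectors $v_1,\dots,v_l$ such that any two
unit forms at distance at least $\eta$ take strictly opposite signs on
some $v_j$. Fix a choice of signs, and let $\sigma$ be the cone spanned by
$\pm v_1,\dots,\pm v_l$. The unit forms in the dual cone $\sigma^\vee$ lie
in a single member of the cover. The points attached to that member
belong to
\[
 P'+\sigma=\{\alpha: L(\alpha)\geq\min\nolimits_{P'}L
 \text{ for all }L\in\sigma^\vee\}.
\]
So $m\in N(P'+\sigma)_\fm$ for each of the $2^l$ choices of signs.

Finally, Lemma~\ref{l:val}(ii) extends to unbounded polyhedra, by
intersecting with large cubes. A polyhedron $K$ is the intersection of
$K+\RR_{\geq0}v$ and $K-\RR_{\geq0}v$, whose union is convex. Applying this
to $v_1,\dots,v_l$ in turn gives $N(P')=\bigcap_\sigma N(P'+\sigma)$.
Finite intersections commute with localization, so $m\in N(P')_\fm$.
\end{proof}

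\section{From the positive orthant to arbitrary polytopes}\label{s:main}

In this section $\MM$ is holonomic. Statements that involve $F_p$ refer to
the Hodge case. They hold for every holonomic module when $F_p$ is omitted.

\begin{prop}\label{p:orthant}
If $P\subseteq\RR^r_{>0}$, then
$F_pV^P\MM=\sum_{\alpha\in P}F_pV^\alpha\MM$.
\end{prop}

\begin{proof}
The kernel and cokernel of $\MM\to\MM[t_i^{-1}]$ are supported on $t_i=0$,
so $\LV{e_i}^{>0}$ vanishes on them. By Theorem~\ref{t:DY}(a) and (S1),
this map is injective on $V^P$ and is a filtered isomorphism on $V^\alpha$
for $\alpha\in\RR^r_{>0}$. So we may assume that every $t_i$ acts
bijectively. By \eqref{e:graph}, it then suffices to treat the graph
embedding $\BB=\iota_+\MM$, to which Theorem~\ref{t:DY}(b) applies.

For any $\alpha\in\RR^r$, define
\[
 N^\alpha=\tau^{-a}V^{\alpha+a}\BB,
 \qquad\text{where }a\in\NN^r\text{ and }\alpha+a\in\RR^r_{>0}.
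\]
This is independent of $a$ by Lemma~\ref{l:t}. It is an exhaustive chamber
filtration of $\BB$ with centered wall polynomials. We have
$V^\alpha\BB\subseteq N^\alpha$, with equality on $\RR^r_{>0}$. Every
$N^\alpha$ is flat, since $\tau^a$ merely translates the variables $s$.
Propositions~\ref{p:flat} and~\ref{p:half} therefore apply to
$N^\bullet$. By Theorem~\ref{t:DY}(a) we have
$\LV{L}^\gamma\BB\subseteq N(\{L\geq\gamma\})$, and hence
\[
 V^P\BB\subseteq N(P)=\sum_{\alpha\in P}V^\alpha\BB\subseteq V^P\BB .
\]
This proves the unfiltered statement.

In the Hodge case, the modules $\gr^FV^\alpha\BB$ form a chamber
filtration of $\gr^F\BB$. The leading terms of the wall polynomials of
$V^\bullet\BB$ serve as wall polynomials for it. Its steps are flat on
$P$. By Proposition~\ref{p:flat}, the complex
\[
 \cdots\to\gr^FC_1\to\gr^FC_0\to\gr^F\BB
\]
is exact. It follows that $C_0\to\BB$ is strict. Indeed, suppose that an
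element of $F_qC_0$ maps into $F_{q-1}\BB$. Then its symbol is a boundary,
so subtracting a boundary moves the element into $F_{q-1}C_0$ without
changing its image. The image of $C_0$ is $V^P\BB$, so $F_pC_0$ maps onto
$F_pV^P\BB$.
\end{proof}

Now let $P$ be arbitrary. Choose $n\geq1$ such that $\alpha_i+n\geq1$ for
all $\alpha\in P$ and all $i$. Let $\MM'$ be the pullback in
Lemma~\ref{l:pull}. Define an affine map $q\colon\RR^{r(n+1)}\to\RR^r$ and
a polytope $P'$ in the positive orthant by
\[
 q(\beta)_i=\sum_{j=0}^n\beta_{ij}-n,\qquad
 P'=\Bigl\{\beta: q(\beta)\in P\text{ and all }
 \beta_{ij}\geq\tfrac1{n+1}\Bigr\}.
\]
Write $\MM'=\MM[w_{ij}:j\geq1]$, and let $\pi\colon\MM'\to\MM$ take the
constant term. It is a left inverse of the pullback map
$m\mapsto m\otimes1$. Both maps preserve $F$ and are natural in $\MM$.

\begin{lemma}\label{l:retract}
We have $V^P\MM\otimes1\subseteq V^{P'}\MM'$. In the other direction,
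$\pi(V^{P'}\MM')\subseteq V^P\MM$, and
$\pi(V^\beta\MM')\subseteq V^{q(\beta)}\MM$ for every $\beta$.
\end{lemma}

\begin{proof}
Given a slope $L$, take $K_{ij}=L_i$ and $j(i)=0$ in Lemma~\ref{l:pull}.
Then
\[
 \pi(\LV{K}^\gamma\MM')=\LV{L}^{\gamma-nL(\one)}\MM
 \qquad\text{and}\qquad K(\beta)-nL(\one)=L(q(\beta)).
\]
Intersecting over $L$ proves both statements about $\pi$.

Next let $K$ be any slope, with $L$, $j(i)$ and $K'$ as in
Lemma~\ref{l:pull}. Choose $\alpha\in P$ minimizing $L$, and put
$\eta=1/(n+1)$. Define $\beta\in P'$ by $\beta_{ij}=\eta$ for $j\neq j(i)$
and $\beta_{i,j(i)}=\alpha_i+n-n\eta$. Since $nL(\one)\leq K'(\one)$,
\[
 K(\beta)=L(\alpha)+(1-\eta)\,nL(\one)+\eta K'(\one)
 \leq L(\alpha)+K'(\one).
\]
For $m\in V^P\MM$, Lemma~\ref{l:pull} now gives
\[
 m\otimes1\in\LV{K}^{L(\alpha)+K'(\one)}\MM'\subseteq
 \LV{K}^{\min_{P'}K}\MM'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
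By Lemma~\ref{l:retract}, and by Proposition~\ref{p:orthant} for $\MM'$,
\[
 F_pV^P\MM=\pi\bigl(F_pV^{P'}\MM'\bigr)
 =\sum_{\beta\in P'}\pi\bigl(F_pV^\beta\MM'\bigr)
 \subseteq\sum_{\alpha\in P}F_pV^\alpha\MM .
\]
The reverse inclusion holds by definition. So the chamber filtration
$N^\alpha=F_pV^\alpha\MM$ satisfies $N(P)=F_pV^P\MM$ for every $P$.

It remains to verify Lemma~\ref{l:val}(ii). If $P_1\cup P_2$ is convex,
then a segment from a minimizer of $L$ on $P_1$ to one on $P_2$ meets
$P_1\cap P_2$. Hence
\[
 \min\nolimits_{P_1\cap P_2}L=
 \max\bigl(\min\nolimits_{P_1}L,\ \min\nolimits_{P_2}L\bigr),
\]
and therefore $V^{P_1\cap P_2}\MM=V^{P_1}\MM\cap V^{P_2}\MM$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sum}]
By Theorem~\ref{t:DY}(a), a section $m\in F_p\LV{L}^\gamma\MM$ lies in
$V^P\MM$ for the convex hull $P$ of finitely many points of
$\{L\geq\gamma\}$. Theorem~\ref{t:main} gives
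$m\in\sum_{\alpha\in P}F_pV^\alpha\MM$. Each $\alpha\in P$ lies above a
point of the hyperplane $\{L=\gamma\}$. The opposite inclusion is clear.
\end{proof}

\section{Applications}\label{s:apps}

We first extend Saito's strictness property (S3) to every polytope.

\begin{cor}\label{c:exact}
The functors $F_pV^P$ and $F_p\LV{L}^\gamma$ are exact on mixed Hodge
modules. In particular, $F_pV^\alpha$ is exact for every $\alpha\in\RR^r$.
\end{cor}

\begin{proof}
First let $\alpha\in\RR^r_{>0}$. Decreasing it slightly, we may assume
that it is rational. As in Proposition~\ref{p:orthant}, we reduce to graph
embeddings of localized modules. The functor $\gr^FV^\alpha$ takes a short
exact sequence to a complex of flat graded $\CC[s]$-modules, with degrees
bounded below. By Theorem~\ref{t:DY}(c) and (S3), this complex is exact
modulo $r-1$ independent linear forms. So it is exact by the graded
Nakayama lemma.

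Theorem~\ref{t:main} now gives exactness of $F_pV^P$ for
$P\subseteq\RR^r_{>0}$. For general $P$, Lemma~\ref{l:retract} shows that
$F_pV^P$ is a retract of an exact functor. Finally, $F_p\LV{L}^\gamma$ is
the directed union of the functors $F_pV^P$ with
$P\subseteq\{L\geq\gamma\}$.
\end{proof}

Next comes a convexity property of thresholds, valid at every Hodge level.

\begin{cor}\label{c:convex}
Let $\varphi\colon F_p\MM\to\CC$ be a nonzero linear functional, and put
\[
 c(L)=\sup\{\gamma:\varphi(F_p\LV{L}^\gamma\MM)\neq0\}.
\]
Then $c(L+L')\leq c(L)+c(L')$ for all slopes $L$ and $L'$.
\end{cor}

\begin{proof}
By Corollary~\ref{c:sum}, $c$ is the support function of the set of
$\alpha$ with $\varphi(F_pV^\alpha\MM)\neq0$.
\end{proof}

When $\varphi$ is evaluation at a point on $F_0\BB_f=\OO_X$, this contains
the inequality $\lct(\fa+\fa')\leq\lct(\fa)+\lct(\fa')$ of Demailly and
Koll\'ar \cite{DK}.

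We turn to Theorem~\ref{t:pos}. The next lemma treats the slope of a
single coordinate.

\begin{lemma}\label{l:gen}
Let $W=X\times\Af^r\times\Af^1$, with coordinates $z_1,\dots,z_r,u$ on the
last two factors, and put $g=z_1\cdots z_r$. Let $\cN=\cN[u^{-1}]$ be a
mixed Hodge module whose restriction to $u\neq0$ is a $!$-extension from
$g\neq0$. Write $V_u$ for the $V$-filtration along $u$. Then, for all
$c>0$ outside a discrete set and all sufficiently small $\epsilon>0$,
\[
 F_pV_u^c\cN=\sum_{b\in\NN^r}\partial_z^b\,F_{p-|b|}V^{(\epsilon\one,c)}\cN .
\]
\end{lemma}

\begin{proof}
Let $\iota$ be the graph of $(z,u)$, with new coordinates $(\zeta,v)$ and
corresponding operators $s_1,\dots,s_r,s_0$. Let $\KK$ be the direct image
of $\cN$ under the graph of $u$ alone. Dividing by the images of the
$\partial_{\zeta_i}$ gives a filtered map $\iota_+\cN\to\KK$. Put
\[
 E=V^{(\epsilon\one,c)}\iota_+\cN,\qquad
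 \bar E=E/\langle s_1,\dots,s_r\rangle E,
\]
and let $\psi\colon\bar E\to\KK$ be the induced map. We give $\bar E$ the
quotient filtration. By \eqref{e:graph},
\begin{equation}\label{e:psi}
 \psi(F_p\bar E)=\bigoplus_{e\geq0}\partial_u^e\Bigl(
 \sum_b\partial_z^bF_{p-e-|b|}V^{(\epsilon\one,c)}\cN\cdot\delta\Bigr).
\end{equation}
So it suffices to show that $\psi(F_p\bar E)=F_pV^c\KK$, and then to
compare the summands with $e=0$. Inverting $g$ does not change $(E,F)$.
Thus $\gr^FE$ is flat over $\CC[s_0,\dots,s_r]$, and consequently
$\gr^F\bar E$ is flat over $\CC[s_0]$.

\emph{Step 1: $\psi$ is a filtered isomorphism where $u\neq0$.} On this
set both sides arise by adjoining $\partial_v$ to modules on $W$, so we
may ignore $u$. Let $\mathcal G$ be the direct image of $\cN$ under the
graph of $g$, with new coordinate $t$. By Theorem~\ref{t:DY}(c) and (S1),
the source of $\psi$ is the filtered cokernel of
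$\partial_t\colon V^{>1}\mathcal G\to V^{>0}\mathcal G$. By (S2) this is
the filtered cokernel of $\partial_t\colon\mathcal G\to\mathcal G$, which
is $\cN$.

\emph{Step 2: $\psi$ is injective and strict.} Let $\chi(s_1,\dots,s_r,s_0)$
be the product of wall polynomials along a general path close to the
segment from $(\epsilon\one,c)$ to $(\epsilon\one,c+1)$, as in
Lemma~\ref{l:local}. Each wall crossed has a slope with nonzero
$u$-coordinate. So $\chi_0(s_0)=\chi(0,\dots,0,s_0)$ has the same degree
$d$ as $\chi$. By Lemma~\ref{l:t}, the operator $\theta=v^{-1}\chi$ maps
$F_pE$ to $F_{p+d}E$, and it descends to $\bar E$. There
$\theta v=\chi_0(s_0-1)$, whose symbol is a nonzero multiple of $s_0^d$.
Hence $v$ is injective on $\gr^F\bar E$.

Since $v-u$ lowers $F$, the function $u$ is also injective on
$\gr^F\bar E$. By Step~1 the kernel of $\gr^F\psi$ is supported on $u=0$.
It is therefore zero.

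\emph{Step 3: the image $E'$ of $\psi$ is $V^c\KK$.} Exclude the discrete
set of $c$ for which $(0,c)$ lies on a wall whose slope has nonzero
$u$-coordinate. For small $\epsilon$, the roots of $\chi_0$ then have real
parts in $(-c-1,-c)$, and $\chi_0(s_0)$ kills $E'/vE'$. By \eqref{e:psi},
$E'$ is coherent over $V^0\DD_{W\times\Af^1}$. By Step~1, it agrees with
$\KK$ where $v\neq0$. As $v$ is bijective on $\KK$, it follows that
$v^kV^c\KK\subseteq E'\subseteq v^{-k}V^c\KK$ for some $k$. The eigenvalue
argument for uniqueness of $V$-filtrations now gives $E'=V^c\KK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pos}]
The inclusion $\supseteq$ is clear. By hypothesis, $\MM$ is a quotient of
its $!$-extension from $t_1\cdots t_r\neq0$. By Corollary~\ref{c:exact}, we
may assume that it equals this extension. Rescale $L$ to be integral.

We use the weighted deformation to the normal cone, as in \cite{BMS,CDO}.
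Pull $\MM$ back to $\{u\neq0\}\subseteq W$ by $t_i=u^{L_i}z_i$, and let
$\cN$ be the $*$-extension to $W$. Write
$m\langle k\rangle=mu^{k+L(\one)-1}$, so that
$\cN=\bigoplus_{k\in\ZZ}\MM\langle k\rangle$. Then
\begin{gather*}
 z_i(m\langle k\rangle)=(t_im)\langle k-L_i\rangle,\qquad
 \partial_{z_i}(m\langle k\rangle)=(\partial_im)\langle k+L_i\rangle,\\
 -\partial_uu\,(m\langle k\rangle)=\bigl((L(s)-k)m\bigr)\langle k\rangle .
\end{gather*}
By uniqueness and (S1), for $c>0$ we have
\[
 F_pV_u^c\cN=\bigoplus_kF_p\LV{L}^{c-k}\MM\langle k\rangle .
\]
For any slope $(a,a_0)$ in the coordinates $(z,u)$, minimality gives
\[
 \LV{(a,a_0)}^{e}\cN\subseteq
 \bigoplus_k\LV{a+a_0L}^{\,e-a_0k}\MM\langle k\rangle .
\]

Let $P_k\subseteq\RR^r_{>0}$ be the convex hull of the vertices of the
polyhedron $\{\alpha\geq\epsilon\one,\ L(\alpha)\geq c-k\}$. By linear
programming duality, every slope $L'$ can be written as $a+a_0L$, with
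$(a,a_0)$ a slope, in such a way that
\[
 \min\nolimits_{P_k}L'=\epsilon\,a(\one)+a_0(c-k).
\]
Hence
\[
 F_pV^{(\epsilon\one,c)}\cN\subseteq\bigoplus_kF_pV^{P_k}\MM\langle k\rangle .
\]
Taking the $k$th component in Lemma~\ref{l:gen} now gives
\[
 F_p\LV{L}^{c-k}\MM\subseteq\sum_b\partial^bF_{p-|b|}V^{P_{k-L(b)}}\MM .
\]
Choose $k$ and a general $c>0$ so that $c-k$ is slightly larger than
$\gamma$. Applying Theorem~\ref{t:main} to each $P_{k-L(b)}$ completes the
proof.
\end{proof}

Theorem~\ref{t:pos} transfers generation properties from divisors to
arbitrary ideals. Recall that a filtered $\DD_X$-module is
\emph{generated at level $q$} if $F_p=F_{p-q}\DD_X\cdot F_q$ for all
$p\geq q$.

\begin{cor}\label{c:level}
Suppose that the Hodge filtration on $\OO_X[g^{-1}]g^{-c}$ is generated at
level $q$ for all $g=\prod f_i^{d_i}$ with $d\in\ZZ_{>0}^r$ and all
$c\in\QQ_{>0}$. Then, for all $\gamma$ and all $p\geq q$,
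\[
 F_pV^\gamma\BB_f=\sum_{j\in\ZZ}(F_{p-q}\DD\cap V^j\DD)\cdot
 F_qV^{\gamma-j}\BB_f .
\]
If $\dim X\geq1$, this always holds with $q=\dim X-1$, whatever the number
of equations.
\end{cor}

\begin{proof}
Let $\alpha=cd$, and let $\iota'$ be the graph of $g$. As a filtered
module, $V^c\iota'_+\OO_X/(s'+c)$ is $\OO_X[g^{-1}]g^{-c}$; see
\cite{MP2,DY2}. So by Theorem~\ref{t:DY}(b,c),
\[
 \gr^FV^\alpha\BB_f\big/\langle s_1,\dots,s_r\rangle\gr^FV^\alpha\BB_f
 \cong\gr^F\bigl(\OO_X[g^{-1}]g^{-c}\bigr).
\]
By the graded Nakayama lemma, $V^\alpha\BB_f$ is generated at level $q$
over $\DD_X[s]$, which lies in $V^0\DD$. Since $V^\alpha$ is unchanged when
$\alpha$ decreases slightly, this holds for all $\alpha\in\RR^r_{>0}$.

Write $V^\gamma=V^{>\gamma-\epsilon}$ and substitute into
Theorem~\ref{t:pos}. In the terms with $p-|b|<q$, absorb $q-(p-|b|)$ of the
derivatives into $F_q$. This proves the formula. The hypothesis holds with
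$q=\dim X-1$ by \cite{MP1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:howald}]
Each $g$ is now a monomial. For divisors with normal crossing support, the
Hodge filtration is generated at level zero \cite{MP1}. So
Corollary~\ref{c:level} applies with $q=0$. By \cite{BMS} and \cite{How},
we have $F_0V^c\BB_f=I_c\,\delta$ for every $c$.
\end{proof}

\end{document}
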